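\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\varepsilon}

\title[Stable phase retrieval in $C(K)$]{A direct approach to stable phase retrieval in $C(K)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subspace $E$ of a Banach lattice does \emph{stable phase retrieval (SPR)} when, for some $C$,
\[
\min_{|\lambda|=1}\|f-\lambda g\|\le C\big\||f|-|g|\big\|\qquad(f,g\in E).
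\]
Freeman, Oikhberg, Pineau and Taylor proved that $C(K)$ has an infinite dimensional SPR subspace exactly when the compact Hausdorff space $K$ has infinitely many non-isolated points.

We give a short proof of this theorem which works over both scalar fields. It verifies the inequality above directly, using Urysohn's lemma, the triangle inequality and, for complex scalars, polarization. We also shorten the proof that H\"older stable phase retrieval implies SPR, and obtain a smaller constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Phase retrieval is the problem of reconstructing a function $f$ from its modulus, given that $f$ belongs to a known subspace. The modulus is unchanged when $f$ is multiplied by a unimodular scalar, so the error of a reconstruction is measured by
\[
d(f,g)=\min_{|\lambda|=1}\|f-\lambda g\|.
\]
A subspace $E$ of a real or complex Banach lattice is said to do \emph{$C$-stable phase retrieval} ($C$-SPR) if
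\begin{equation}\label{SPR}
d(f,g)\le C\big\||f|-|g|\big\|\qquad\text{for all }f,g\in E,
\end{equation}
and to do SPR if this holds for some $C$.

Freeman, Oikhberg, Pineau and Taylor \cite{FOPT} developed the general theory of such subspaces. Among other things, they determined which real $C(K)$-spaces have an infinite dimensional SPR subspace: the set $K'$ of non-isolated points of $K$ must be infinite, and this suffices \cite[Theorem 6.1]{FOPT}. The main purpose of this article is to give a simpler proof of that theorem.

\subsection{Motivation and earlier work}

The proof in \cite{FOPT} first replaces \eqref{SPR} by an equivalent condition, the absence of almost disjoint pairs. It then splits according to the topology of $K$. If $K$ contains a perfect set, it combines a surjection of $K$ onto $[0,1]$ with an SPR version of the Banach--Mazur theorem. If $K$ is scattered, it constructs a copy of $c_0$ and excludes almost disjoint pairs by a case analysis. Bilokopytov sharpened the almost disjoint pair criterion \cite[Proposition 3.4]{B}; see also \cite[Theorem 5.3]{B} in connection with the theorem on $C(K)$.

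Garc\'ia-S\'anchez and de Hevia \cite[Section 3]{GH} carried out the construction in a space of functions on $[1,\omega^2]$, again using the criterion. They transferred it to $C(K)$ by an inductively defined embedding that preserves SPR subspaces. The complex case is due to Garc\'ia-S\'anchez, de Hevia and Taylor \cite[Section 2]{GHT}. Their proof needs a further technical lemma and the characterization of complex SPR in \cite{CGH}, which in turn rests on the orthogonal reduction of \cite{AAFG,FOPT}.

\subsection{An overview of the results}

Section \ref{s:CK} proves the theorem on $C(K)$, over both fields, without any criterion for SPR and without distinguishing types of compact spaces. The real case comes down to the following observation. Suppose we know the numbers $|a_n+a_m|$ for a sequence $a\in c_0$. Normalize so that a coordinate $a_m$ of largest modulus equals $1$. Then all the sums $a_n+a_m$ are nonnegative, so taking their moduli loses nothing. It remains to make the averages $(a_n+a_m)/2$ appear as values of a continuous function on $K$, and two layers of bump functions do this.

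Several ingredients are borrowed. The idea of realizing these averages as point values is from \cite{FOPT}, and \cite{GHT} adds the values $(a_n+ia_m)/2$ in the complex case. Nested bump functions are used in \cite[Section 3]{GH}, and our pair of functions for the converse is chosen as in \cite[Proposition 2.3]{GH}. Measuring against a reference signal is familiar from holography, and polarization is a standard tool in phase retrieval \cite{ABFM}. The simplification comes from taking the largest coordinate as the reference. This yields \eqref{SPR} at once and makes the intermediate theory unnecessary.

Section \ref{s:general} is independent of Section \ref{s:CK}. It gives a shorter proof of the orthogonal reduction \cite[Theorem 3.9]{FOPT}, and deduces that H\"older stability implies Lipschitz stability \cite[Corollary 3.12]{FOPT}. Section \ref{s:open} records a question about constants. Results of \cite{FOPT} are numbered as in its arXiv version of October 2022.

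\section{Preliminaries}

The scalar field $\F$ is $\R$ or $\C$, and $K$ is a compact Hausdorff space. Subspaces need not be closed. A point $p$ is an \emph{accumulation point} of $A\subseteq K$ if each neighborhood of $p$ meets $A\setminus\{p\}$. Thus $K'$ is the set of accumulation points of $K$. By compactness, every infinite subset of $K$ has an accumulation point. Two functions are \emph{disjoint} if their product is zero.

Section \ref{s:general} uses two classical theorems, both valid over either field. Neither is needed in Section \ref{s:CK}.
\begin{enumerate}[(a)]
\item (John; see \cite{TJ}.) Every two-dimensional normed space has a Hilbert norm $\|\cdot\|_H$ with $\|\cdot\|\le\|\cdot\|_H\le\sqrt2\,\|\cdot\|$.
\item (Kakutani; see \cite[Sections 2.1 and 2.2]{MN}.) If $e$ is a nonzero positive element of a Banach lattice, the ideal $\{x:|x|\le ce\text{ for some }c>0\}$ can be identified with a space $C(S)$, $S$ compact Hausdorff, by a linear bijection preserving order and moduli.
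\end{enumerate}

\section{SPR subspaces of $C(K)$}\label{s:CK}

To handle the two fields together, put
\[
\begin{array}{lll}
Z=\{1\}, & C_\F=3 & \text{if }\F=\R,\\[2pt]
Z=\{1,i,-1,-i\},\quad & C_\F=12\quad & \text{if }\F=\C.
\end{array}
\]
A reader interested in real scalars may ignore the letter $\zeta$ below.

\begin{theorem}\label{t:main}
For a compact Hausdorff space $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K'$ is infinite;
\item $C(K)$ has a subspace which is isometric to $c_0$ and does $C_\F$-SPR;
\item $C(K)$ has an infinite dimensional subspace which does SPR.
\end{enumerate}
\end{theorem}

We prepare for the proof with two lemmas. The first recovers a sequence from the moduli of its pairwise sums.

\begin{lemma}\label{l:recover}
Suppose $a,b\in c_0$ and $\delta\ge0$ satisfy
\begin{equation}\label{e:data}
\big||a_n+\zeta a_m|-|b_n+\zeta b_m|\big|\le2\delta\qquad(n,m\in\N,\ \zeta\in Z).
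\end{equation}
Then $d(a,b)\le C_\F\,\delta$.
\end{lemma}

\begin{proof}
By symmetry and scaling, assume $\|b\|\le\|a\|=1$, and fix $m$ with $|a_m|=1$. Multiplying $a$ and $b$ separately by unimodular scalars, we may also assume $a_m=1$ and $0\le b_m\le1$. Taking $n=m$ and $\zeta=1$ in \eqref{e:data} gives $1-b_m\le\delta$. Replacing $b_m$ by $1$ in \eqref{e:data} therefore costs at most $\delta$:
\begin{equation}\label{e:ref}
\big||a_n+\zeta|-|b_n+\zeta|\big|\le3\delta\qquad(n\in\N,\ \zeta\in Z).
\end{equation}
In the real case $a_n+1$ and $b_n+1$ are nonnegative, so \eqref{e:ref} says that $|a_n-b_n|\le3\delta$.

In the complex case, use the identity $z=\frac14\sum_{\zeta\in Z}\zeta|z+\zeta|^2$. Since $|a_n+\zeta|+|b_n+\zeta|\le4$, \eqref{e:ref} gives
\[
|a_n-b_n|\le\frac14\sum_{\zeta\in Z}\big||a_n+\zeta|^2-|b_n+\zeta|^2\big|\le12\delta.\qedhere
\]
\end{proof}

The second lemma is a standard consequence of Urysohn's lemma.

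\begin{lemma}\label{l:bumps}
Let $p$ be an accumulation point of $A\subseteq K$, and let $W$ be an open neighborhood of $p$. There are points $t_n\in A$ and pairwise disjoint continuous functions $h_n:K\to[0,1]$, $n\in\N$, such that $h_n$ vanishes outside $W$ and equals $1$ on a neighborhood of $t_n$.
\end{lemma}

\begin{proof}
Put $W_0=W$. Given an open neighborhood $W_{n-1}$ of $p$, pick $t_n\in A\cap W_{n-1}$ different from $p$, and choose disjoint open sets $U_n\ni t_n$ and $W_n\ni p$ inside $W_{n-1}$. The sets $U_n$ are then pairwise disjoint. Take a continuous $u_n:K\to[0,1]$ which is $1$ at $t_n$ and $0$ outside $U_n$, and let $h_n=\min\{2u_n,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i)$\Rightarrow$(ii): Apply Lemma \ref{l:bumps} with $A=K'$ and $W=K$, obtaining points $t_n\in K'$ and functions $h_n$. Let $V_n$ be the interior of $\{h_n=1\}$. Since $t_n$ is an accumulation point of $K$, the lemma applies again with $p=t_n$, $A=K$ and $W=V_n$. Label the resulting points and functions as
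\[
s_{n,m,\zeta}\quad\text{and}\quad e_{n,m,\zeta}\qquad(m\ge n,\ \zeta\in Z).
\]
The sets $V_n$ are pairwise disjoint, so all the functions $e_{n,m,\zeta}$ are pairwise disjoint. For $a\in c_0$ define
\begin{equation}\label{e:T}
Ta=\frac12\sum_{n}a_nh_n+\frac12\sum_{m}\sum_{n\le m}\sum_{\zeta\in Z}\zeta a_m\,e_{n,m,\zeta}.
\end{equation}
Each of the two series is made of disjoint $[0,1]$-valued functions. Its coefficients are bounded by $\|a\|$ and tend to zero, because each $a_m$ is used finitely often. Hence both series converge uniformly, and $T:c_0\to C(K)$ is linear with $\|Ta\|\le\|a\|$.

At the point $s_{n,m,\zeta}$, the functions $h_n$ and $e_{n,m,\zeta}$ equal $1$, and all the other functions in \eqref{e:T} vanish. Thus
\begin{equation}\label{e:values}
Ta(s_{n,m,\zeta})=\frac{a_n+\zeta a_m}{2}\qquad(n\le m,\ \zeta\in Z).
\end{equation}
The case $n=m$, $\zeta=1$ shows that $T$ is an isometry.

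Now let $a,b\in c_0$ and $\delta=\big\||Ta|-|Tb|\big\|$. By \eqref{e:values}, the inequality \eqref{e:data} holds for $n\le m$. It holds for $n>m$ as well, since $|z+\zeta w|=|w+\overline\zeta z|$ and $\overline\zeta\in Z$. Lemma \ref{l:recover} gives $d(Ta,Tb)=d(a,b)\le C_\F\,\delta$, so $T(c_0)$ does $C_\F$-SPR.

\medskip
(ii)$\Rightarrow$(iii) is immediate.

\medskip
(iii)$\Rightarrow$(i): Suppose $K'$ is finite, let $E\subseteq C(K)$ be infinite dimensional, and let $0<\vp<1/2$. For any finite subset of $K$, some norm one element of $E$ vanishes on it. Choose a norm one $f\in E$ vanishing on $K'$. The set $F=\{|f|\ge\vp\}$ is compact and consists of isolated points, so it is finite. Choose a norm one $g\in E$ vanishing on $F$. Then, at every point,
\[
\big||f+g|-|f-g|\big|\le2\min\{|f|,|g|\}\le2\vp.
\]
On the other hand, for $|\lambda|=1$ we have
\[
(f+g)-\lambda(f-g)=(1-\lambda)f+(1+\lambda)g.
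\]
Evaluating at a point where $|f|=1$, and at a point where $|g|=1$, shows that this function has norm at least $\max\{|1-\lambda|,|1+\lambda|\}-2\vp\ge1-2\vp$. So \eqref{SPR} for the pair $f+g$, $f-g$ would force $1-2\vp\le2C\vp$. As $\vp$ is arbitrary, $E$ fails SPR.
\end{proof}

\begin{remark}
The real constant $3$ agrees with the one obtained by combining the construction in \cite{FOPT} with \cite[Proposition 3.4]{B}.

The proof of Lemma \ref{l:recover} applies to any two scalar functions that attain their supremum norms. In particular, it applies to the elements of a Banach space $Y$, viewed as functions on the weak$^*$ compact ball $B_{Y^*}$. This ball contains $(\varphi+\zeta\psi)/2$ whenever it contains $\varphi$ and $\psi$. Hence the canonical copy of $Y$ in $C(B_{Y^*})$ does $C_\F$-SPR. This recovers the fact behind the SPR Banach--Mazur theorems of \cite[Proposition 6.2]{FOPT} and \cite[Section 2]{GHT}.
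\end{remark}

\section{H\"older stability in general Banach lattices}\label{s:general}

The next theorem is the orthogonal reduction of \cite[Theorem 3.9]{FOPT}, which extends a result for frames from \cite{AAFG}. A version for operator measurements on Hilbert spaces appears in \cite{NPSY}. We use the same vectors $f',g'$ as \cite{AAFG,FOPT}. Only the verification of \eqref{e:modulus} differs: factoring a difference of squares replaces the rotation of coordinates and the one-variable analysis in those two papers.

\begin{theorem}\label{t:orth}
Let $f,g$ be linearly independent vectors in a real or complex Banach lattice. Let $\|\cdot\|_H$ be a Hilbert norm on their span with $\|\cdot\|\le\|\cdot\|_H\le\kappa\|\cdot\|$; by John's theorem, one can always take $\kappa=\sqrt2$. Then the span contains $H$-orthogonal vectors $f',g'$ such that
\begin{equation}\label{e:norms}
d(f,g)\le\kappa\,d(f',g'),\qquad\big(\|f'\|^2+\|g'\|^2\big)^{1/2}\le\kappa\,d(f',g'),
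\end{equation}
and, in the lattice order,
\begin{equation}\label{e:modulus}
\big||f'|-|g'|\big|\le\big||f|-|g|\big|.
\end{equation}
\end{theorem}

\begin{proof}
Multiply $g$ by a unimodular scalar so that $\langle f,g\rangle\ge0$. Then $t=\|f-g\|_H/\|f+g\|_H$ lies in $(0,1]$. Define $f',g'$ by
\[
f'+g'=t(f+g),\qquad f'-g'=f-g.
\]
These are real linear combinations of $f$ and $g$, so $\langle f',g'\rangle$ is real. It is zero because $\|f'+g'\|_H=\|f'-g'\|_H$. Hence, for every unimodular $\lambda$,
\[
\|f-g\|_H=\big(\|f'\|_H^2+\|g'\|_H^2\big)^{1/2}=\|f'-\lambda g'\|_H\le\kappa\|f'-\lambda g'\|,
\]
which gives both parts of \eqref{e:norms}.

By Kakutani's theorem with $e=|f|+|g|$, we may check \eqref{e:modulus} pointwise. We have
\[
|f'|^2-|g'|^2=\operatorname{Re}\big[(f'+g')\overline{(f'-g')}\big]=t\big(|f|^2-|g|^2\big).
\]
Also $tf=\frac{1+t}2f'+\frac{1-t}2g'$ and $tg=\frac{1-t}2f'+\frac{1+t}2g'$, so $t(|f|+|g|)\le|f'|+|g'|$. Therefore
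\begin{align*}
\big||f'|-|g'|\big|\,\big(|f'|+|g'|\big)&=\big||f|-|g|\big|\;t\big(|f|+|g|\big)\\
&\le\big||f|-|g|\big|\,\big(|f'|+|g'|\big).
\end{align*}
Cancel $|f'|+|g'|$. At points where it vanishes, \eqref{e:modulus} is trivial.
\end{proof}

The following is \cite[Corollary 3.12]{FOPT}, where the constant is $\sqrt2(\sqrt8\,C)^{1/\gamma}$.

\begin{corollary}
Let $E$ be a subspace of a real or complex Banach lattice, let $0<\gamma\le1$, and suppose that
\begin{equation}\label{e:holder}
d(f,g)\le C\big\||f|-|g|\big\|^\gamma\big(\|f\|+\|g\|\big)^{1-\gamma}\qquad(f,g\in E).
\end{equation}
Then $E$ does SPR with constant $2^{-1/2}(2C)^{1/\gamma}$.
\end{corollary}

\begin{proof}
We may assume $E\ne\{0\}$; then taking $g=0$ in \eqref{e:holder} shows $C\ge1$. Let $f,g\in E$ and $\Delta=\big\||f|-|g|\big\|$. If $f,g$ are linearly dependent, then $d(f,g)=\Delta$ and we are done. Otherwise take $f',g'$ from Theorem \ref{t:orth} with $\kappa=\sqrt2$, and put $D=d(f',g')$. By \eqref{e:norms}, $D>0$ and $\|f'\|+\|g'\|\le2D$. Applying \eqref{e:holder} to $f',g'$ and using \eqref{e:modulus}, we get $D\le C\Delta^\gamma(2D)^{1-\gamma}$, that is, $2D\le(2C)^{1/\gamma}\Delta$. Finally, $d(f,g)\le\sqrt2\,D$.
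\end{proof}

\begin{remark}
We did not need the almost disjoint pair criterion \cite[Theorem 3.4]{FOPT}, but it too has a brief proof, in the sharp form due to Bilokopytov \cite[Proposition 3.4]{B}. In a real Banach lattice, $\big||u+v|-|u-v|\big|=2(|u|\wedge|v|)$. Substituting $f=u+v$ and $g=u-v$ therefore turns \eqref{SPR} into
\[
\min\{\|u\|,\|v\|\}\le C\big\||u|\wedge|v|\big\|\qquad(u,v\in E).
\]
Shrinking the longer of $u,v$ to the length of the shorter preserves the left side and does not increase the right side. So $E$ does $C$-SPR if and only if $\big\||u|\wedge|v|\big\|\ge1/C$ for all norm one $u,v\in E$.
\end{remark}

\section{Open problems}\label{s:open}

The constants in Theorem \ref{t:main} were chosen to keep the proof short. The same construction can also realize weighted averages of $a_n$ and $\zeta a_m$ as point values, which suggests the following question.

\begin{question}
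For each scalar field, what is the infimum of the constants $C$ such that $C(K)$ has an infinite dimensional $C$-SPR subspace whenever $K'$ is infinite?
\end{question}

\end{document}
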